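\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\h{\mathsf h}

\title{Asymptotic expansion for Studentized realized kernels under rough volatility,
and recovery of the root-$n$ rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of integrated variance when the volatility is a smooth function of a
fractional Gaussian process of index $H<1/2$ correlated with the price. For every Studentized
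realized kernel with finitely many lags, realized variance included, we obtain an expansion of the
distribution in powers of $n^{-H}$. It contains all the terms larger than $n^{-1/2}$, and its
remainder is $O(n^{-1/2})$ in total variation. All these terms vanish when the weights satisfy
finitely many linear equations involving $H$ only. This yields estimators whose normal approximation
has error $O(n^{-1/2})$, however small $H$ is, and whose asymptotic variance is arbitrarily close to
that of realized variance. In the rough Bergomi model the equations are also necessary. The proof
combines an averaging principle for local Gaussian functionals with an integration by parts in a
direction that leaves the volatility almost unchanged.
\end{abstract}

\section{Introduction}

Confidence intervals for integrated variance are usually based on the asymptotic normality of
Studentized realized variance; see Barndorff-Nielsen and Shephard \cite{BNS} and Jacod and Protter
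\cite{JP}. The accuracy of this approximation has been examined by means of Edgeworth expansions.
Gon\c{c}alves and Meddahi \cite{GM} derived such expansions in a model without drift or leverage,
and Hounyo and Veliyev \cite{HV} proved their validity. With leverage, the returns are no longer
independent given the volatility. Podolskij and Yoshida \cite{PY} treated this case for diffusions,
using the martingale expansion of Yoshida \cite{Y}; see \cite{PVY} for noisy observations. For $n$
noiseless observations, the first correction found in these works is of order $n^{-1/2}$.

Since the work of Gatheral, Jaisson and Rosenbaum \cite{GJR}, volatility is often modelled by a
fractional process with a small Hurst index, typically $H\approx0.1$. The central limit theorem
remains true, and it is used to describe the measurement error when such models are fitted to data
\cite{BCPV}. The expansions just mentioned do not cover rough volatility with leverage. Nor do those
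of Yamagishi and Yoshida \cite{YY}, in which the fractional noise drives the observed process itself.
A different behavior is to be expected, because the skewness of a return over a period of length
$1/n$ is now of order $n^{-H}$. This is the effect behind the short-maturity volatility skew
\cite{ALV,Fu}. It raises two questions. What replaces the classical expansion? Can the accuracy
$n^{-1/2}$ be recovered by modifying the estimator?

Let us specify the model. Let $B$ and $B'$ be independent Brownian motions generating the filtration
$(\cF_t)$, let $\rho\in[-1,1]$, and put $W=\rho B+\sqrt{1-\rho^2}B'$. For $H\in(0,1/2)$ and
$K(x)=x^{H-1/2}{\bf 1}_{\{x>0\}}$, consider
\begin{equation}\label{model}
dX_t=b(t,Y_t)\,dt+\sigma_t\,dB_t,\qquad \sigma_t=f(t,Y_t),\qquad Y_t=\int_0^tK(t-s)\,dW_s .
\end{equation}
Primes and superscripts $(j)$ on functions denote derivatives in the second variable. Let $\cG$ be
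the set of functions $g$ on $[0,1]\times\R$, smooth in that variable, such that for every $j\ge0$
there is a constant $c$ with
\[
|g^{(j)}(t,y)|\le ce^{c|y|},\qquad
|g^{(j)}(t,y)-g^{(j)}(s,y)|\le ce^{c|y|}(t^{2H}-s^{2H}),\qquad s\le t .
\]
This is an algebra, stable under differentiation. We assume throughout that $f>0$ and that $f$,
$1/f$ and $b$ belong to $\cG$. The rough Bergomi model \cite{BFG} satisfies these conditions.

We observe $\Delta_i=X_{i/n}-X_{(i-1)/n}$, $1\le i\le n$, and wish to estimate
$\theta=\int_0^1\sigma_t^2dt$. Given real weights $w_1,\dots,w_L$, put
$U_i=\sum_{h=1}^Lw_h\Delta_{i-h}$, where $\Delta_i=0$ for $i\le0$, and define
\begin{equation}\label{est}
\hat\theta_n=\sum_{i=1}^n(\Delta_i^2+2U_i\Delta_i),\qquad
\hat V_n=n\sum_{i=1}^n\Big(\frac23\Delta_i^4+\frac83U_i\Delta_i^3+4U_i^2\Delta_i^2\Big),\qquad
T_n=\frac{\sqrt n(\hat\theta_n-\theta)}{\hat V_n^{1/2}} .
\end{equation}
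For $w=0$, $T_n$ is the usual Studentized realized variance. In general $\hat\theta_n$ is a realized
kernel in the sense of Barndorff-Nielsen \textit{et al.}\ \cite{BHLS}, who use the lagged products to
remove microstructure noise. Here they serve to cancel the effect of leverage.

We answer both questions above. The law of $T_n$ has an expansion in powers of $n^{-H}$, with
explicit coefficients and remainder $O(n^{-1/2})$ in total variation (Theorem~\ref{th1}). The number
of terms tends to infinity as $H\to0$. Nevertheless, all of them can be cancelled at once, by weights
that depend on none of $f$, $b$ and $\rho$ (Theorem~\ref{th2}).

Several of our tools are borrowed. Combining Stein's equation with Malliavin integration by parts is
due to Nourdin and Peccati \cite{NP}, and the interpolation in Section~\ref{sec5} is of the kind used
for mixed Gaussian limits in \cite{NNP}. Duality computations like those of Section~\ref{sec7} are
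familiar from the study of weak errors for rough volatility \cite{Ga,FSW}. The main new step is the
construction of an adapted direction along which the volatility has a derivative of order $n^{-1/2}$,
instead of $n^{-H}$, while the derivative of the estimator remains non-degenerate.

Section~\ref{sec2} records two exact identities. The main results and the averaging principle are
stated in Section~\ref{sec3}. Section~\ref{sec4} gives a stochastic decomposition of $T_n$, from
which the expansion is deduced in Section~\ref{sec5}. The weights are constructed in
Section~\ref{sec6}, where the rough Bergomi model is also worked out. The proofs of the averaging
results are gathered in Section~\ref{sec7}.

\section{Elementary properties of $\hat\theta_n$ and $\hat V_n$}\label{sec2}

We write $F=\cO(\delta)$ if $\|F\|_{L^p}\le c_p\delta$ for every finite $p$, uniformly in $n$ and in
the time variables on which $F$ depends. We write $F\simeq F'$ if $F-F'=\cO(n^{-1/2})$. Constants may
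depend on the model, on $L$ and on an upper bound for $\max_h|w_h|$, but not otherwise on $w$. For
$g\in\cG$ we abbreviate $g(t,Y_t)$ to $g_t$, so that $g_t=\cO(1)$.

Set $w_0=1$ and $w_h=0$ for $h>L$, and define
\[
\omega(s,t)=w_{\lceil t\rceil-\lceil s\rceil}{\bf 1}_{\{s<t\}}\quad(s,t\in\R),\qquad
Z_t=\sqrt n\int_0^t\omega(ns,nt)\,dX_s .
\]
For $t$ in the cell $I_i=((i-1)/n,i/n]$, we have $Z_t=\bar Z_t+\sqrt n(X_t-X_{(i-1)/n})$ with
$\bar Z_t=\sqrt n\,U_i$. Since $\omega(ns,nt)$ vanishes unless $0<t-s<(L+1)/n$, Burkholder's
inequality shows that $Z_t$ and $\bar Z_t$ are $\cO(1)$.

\begin{proposition}\label{prop1}
The normalized error $M=\sqrt n(\hat\theta_n-\theta)$ and the statistic $\hat V_n$ satisfy
\[
M=2\int_0^1Z_t\,dX_t,\qquad
\hat V_n=4\int_0^1Z_t^2\sigma_t^2\,dt+\frac8{3\sqrt n}\int_0^1(Z_t^3-\bar Z_t^3)\,dX_t .
\]
\end{proposition}

\begin{proof}
On $I_i$, apply It\^o's formula to the polynomials $x^2+2U_ix$ and
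$\frac23x^4+\frac83U_ix^3+4U_i^2x^2$ at $x=X_t-X_{(i-1)/n}$. The derivative of the second polynomial
is $\frac83\{(U_i+x)^3-U_i^3\}$.
\end{proof}

The form $\frac23x^2+\frac83xy+4y^2$ is positive definite, so $\hat V_n>0$ unless all the $\Delta_i$
vanish. In that case we put $T_n=0$.

\section{Asymptotic expansion of the distribution}\label{sec3}

\subsection{Notation and main results}

Put
\[
\eps=n^{-H},\quad q=\Big\lceil\frac1{2H}\Big\rceil,\quad
c_H=\int_0^\infty\{K(x)-K(x-1)\}^2dx,\quad \kappa=2+4\sum_{h=1}^Lw_h^2,\quad
Q=\int_0^1\sigma_t^4dt .
\]
Thus $\eps^q\le n^{-1/2}$, and an integer $j$ satisfies $j<q$ if and only if $jH<1/2$. Jensen's
inequality gives $1/Q=\cO(1)$.

For $g_1,\dots,g_d\in\cG$ and real $s_1,\dots,s_d$, we introduce the formal power series in $\eps$
\[
[g_1,\dots,g_d]_{s_1,\dots,s_d}(t,y)=
\exp\Big(-\frac{c_H\eps^2}2\sum_{k<l}|s_k-s_l|^{2H}\partial_{y_k}\partial_{y_l}\Big)
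\prod_{k=1}^dg_k(t,y_k)\Big|_{y_1=\dots=y_d=y}
\]
and the two operators
\begin{align*}
\cA g&=\rho\eps\int_0^1dx\int_\R\omega(s,x)K(x-s)\,[f,g']_{s,x}\,ds,\\
\cB g&=\int_0^1dx\int_\R\omega(s,x)^2\,[f^2,g]_{s,x}\,ds
+2\rho^2\eps^2\int_0^1dx\iint_{s<r}\omega(s,x)\omega(r,x)K(x-r)\\
&\hspace{4cm}\times\big\{K(r-s)[f,f',g']_{s,r,x}+K(x-s)[f,f,g'']_{s,r,x}\big\}\,ds\,dr .
\end{align*}
\emph{In these three expressions, the powers $\eps^j$ with $j\ge q$ are discarded.} They are then
polynomials in $\eps$, whose coefficients belong to $\cG$ and do not depend on $n$. The polynomial
$\cB g$ is even, with constant term $\frac\kappa4f^2g$.

To evaluate $\cA g$, note that for $y>0$ the average $w(y)=\int_0^1\omega(x-y,x)\,dx$ is the
piecewise linear interpolation of $(w_h)_{h\ge0}$. For $\eta>0$, let
\begin{equation}\label{mellin}
m(\eta)=\int_0^\infty w(y)y^{\eta-1/2}dy
=\frac{1+\sum_{h=1}^Lw_h\{(h+1)^{\eta+3/2}-2h^{\eta+3/2}+(h-1)^{\eta+3/2}\}}{(\eta+1/2)(\eta+3/2)} .
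\end{equation}
Then
\begin{equation}\label{Aexp}
\cA g=\rho\sum_{j\ge0:\,2j+1<q}\eps^{2j+1}\,m\big((2j+1)H\big)\,\frac{(-c_H/2)^j}{j!}\,
f^{(j)}g^{(j+1)} .
\end{equation}
With $a=2\cA f$, define the random variables
\[
A=\int_0^1a_t\,dB_t+2\int_0^1(\cA b)_t\,dt,\qquad R^\circ=\int_0^1a_t^2\,dt,\qquad
C^\circ=4\int_0^1(\cB f^2)_t\,dt .
\]
They too are polynomials in $\eps$. The first is odd. The other two are even, with constant terms $0$
and $\kappa Q$.

The Hermite polynomials $\h_k(x,y)$ are given by $\sum_kz^k\h_k(x,y)/k!=e^{zx-z^2y/2}$, and
$\h_k(x)=\h_k(x,1)$. Let $\lambda_{j,k}$ be the expectation of the coefficient of $\eps^j$ in the
formal series $\h_k(A,R^\circ)(C^\circ)^{-k/2}$. It vanishes unless $j-k$ is even and non-negative.
Hence the polynomial
\[
P_j(x)=\sum_{k=1}^j\frac{\lambda_{j,k}}{k!}\,\h_k(x)
\]
has the parity of $j$. Below, $\phi$ is the standard normal density, $\cL(T_n)$ is the law of $T_n$,
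and $\|\cdot\|$ is the total variation norm of a signed measure. Densities are identified with
measures.

\begin{theorem}\label{th1}
In the model \eqref{model}, there is a constant $c$ such that, for every $n\ge1$,
\[
\Big\|\cL(T_n)-\Big(1+\sum_{j\ge1:\,jH<1/2}n^{-jH}P_j\Big)\phi\Big\|\le\frac c{\sqrt n} .
\]
\end{theorem}

\begin{remark}
The first two polynomials are $P_1(x)=\lambda_{1,1}x$ and $P_2(x)=\frac12\lambda_{2,2}(x^2-1)$. With
$\Lambda=\int_0^1f_tf_t'\,dB_t+\int_0^1f_tb_t'\,dt$,
\begin{equation}\label{l12}
\lambda_{1,1}=\frac{2\rho\,m(H)}{\sqrt\kappa}\,\E\Big[\frac\Lambda{\sqrt Q}\Big],\qquad
\lambda_{2,2}=\frac{4\rho^2m(H)^2}\kappa\,\E\Big[\frac{\Lambda^2-\int_0^1(f_tf_t')^2dt}Q\Big].
\end{equation}
\end{remark}

The next result shows that a few linear conditions remove the whole expansion.

\begin{theorem}\label{th2}
(i) There is a constant $c$ such that, for every $n\ge1$,
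\[
\|\cL(T_n)-\phi\|\le c\,(n^{-1/2}+\delta_n),\qquad
\delta_n=|\rho|\sum_{j\ge0:\,2j+1<q}\big|m\big((2j+1)H\big)\big|\,n^{-(2j+1)H}.
\]
In particular, $\|\cL(T_n)-\phi\|=O(n^{-1/2})$ whenever
\begin{equation}\label{cond}
m\big((2j+1)H\big)=0\quad\text{for all integers $j\ge0$ with }(2j+1)H<1/2 .
\end{equation}
(ii) For every $\delta>0$ there are weights, depending only on $H$ and $\delta$, that satisfy
\eqref{cond} and $\kappa\le2+\delta$.
\end{theorem}

We shall see that $\hat V_n\to\kappa Q$ in every $L^p$, whereas the limit for realized variance is
$2Q$. So the improvement in accuracy lengthens the confidence intervals by the asymptotic factor
$\sqrt{\kappa/2}$, which can be made as close to one as desired. For $H\ge1/6$, condition
\eqref{cond} is a single equation, solved for instance by $L=1$ and $w_1=-1/(2^{H+3/2}-2)$.

\subsection{Gaussian analysis of local functionals}

The operators $\cA$ and $\cB$ describe the time averages of $Z_tg_t$ and $Z_t^2g_t$. The three
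results that make this precise are proved in Section~\ref{sec7}. The first reduces a product taken at
nearby times to a function of a single value of $Y$.

\begin{lemma}\label{lem1}
Let $g_1,\dots,g_d\in\cG$. Let $0\le r<t\le1$ with $\tau=t-r\ge2(L+1)/n$, and let
$s_1,\dots,s_d\in[t-(L+1)/n,t]$. Then
\[
\E\Big[\prod_{k=1}^dg_k(s_k,Y_{s_k})-[g_1,\dots,g_d]_{ns_1,\dots,ns_d}(t,Y_t)\,\Big|\,\cF_r\Big]
=\cO\Big(\frac1{n\tau}+\frac1{\sqrt n}\Big).
\]
\end{lemma}

We call a progressively measurable process $\Xi$, depending on $n$, \emph{negligible} if
$\Xi_t=\cO(1)$ and
\begin{equation}\label{negl}
\E\Big[n\int_{I_i}\Xi_t\,dt\,\Big|\,\cF_{k/n}\Big]=\cO\Big(\frac1{i-k}+\frac1{\sqrt n}\Big),
\qquad0\le k<i\le n .
\end{equation}
This is a mixingale condition in the sense of McLeish \cite{McL}.

\begin{lemma}\label{lem2}
If $\Xi$ is negligible, then $\int_0^1\Xi_t\,dt\simeq0$ and $\int_0^1K(r-t)\,\Xi_t\,dt\simeq0$,
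uniformly in $r\in[0,1]$.
\end{lemma}

\begin{proposition}\label{prop2}
For every $g\in\cG$, the processes $Z_tg_t-(\cA g)_t$ and $Z_t^2g_t-(\cB g)_t$ are negligible.
\end{proposition}

By linearity, the proposition also applies when $g$ is a polynomial in $\eps$ with coefficients in
$\cG$, the operators being applied to each coefficient.

\section{Stochastic decomposition of the Studentized statistic}\label{sec4}

Let $D$ be the Malliavin derivative with respect to $B$, so that $D_tY_r=\rho K(r-t)$. The martingale
part of $M$ is $\int_0^1u_t\,dB_t$ with $u_t=2Z_t\sigma_t$. We subtract from $u$ its local average,
and put
\[
v_t=u_t-a_t,\qquad N=\int_0^1v_t\,dB_t,\qquad D_vF=\int_0^1v_t\,D_tF\,dt .
\]
For fixed $n$, all the variables differentiated below belong to every Sobolev space
$\mathbb D^{1,p}$. We use the chain rule and two identities (see \cite[Section 1.3]{Nu}):
\begin{equation}\label{mall}
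\E[NF]=\E[D_vF],\qquad
D_v\int_0^1\varphi_r\,dB_r=\int_0^1v_r\varphi_r\,dr+\int_0^1(D_v\varphi_r)\,dB_r ,
\end{equation}
where $\varphi$ is adapted. The second identity follows from
$D_t\int_0^1\varphi_r\,dB_r=\varphi_t+\int_t^1D_t\varphi_r\,dB_r$, the adaptedness of $v$ and the
stochastic Fubini theorem. The process $D_v\varphi_r=\int_0^rv_tD_t\varphi_r\,dt$ is adapted, so the
last integral in \eqref{mall} is an It\^o integral.

Besides $R^\circ$ and $C^\circ$, we need
\[
J^\circ=\int_0^1\big\{2\cA(fa)-a^2\big\}_t\,dt .
\]
The variables $R^\circ$, $J^\circ$ and $C^\circ-\kappa Q$ are $\cO(\eps^2)$. We truncate them in
order to keep denominators away from zero. Let $\chi$ be a smooth function with bounded derivative,
such that $\chi(x)=x$ for $|x|\le1/16$ and $|\chi(x)|\le\min(|x|,1/8)$. Write
$F^\flat=\kappa Q\,\chi(F/(\kappa Q))$, and define
\[
R=(R^\circ)^\flat,\qquad J=(J^\circ)^\flat,\qquad C=\kappa Q+(C^\circ-\kappa Q)^\flat,\qquad
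S=C-R-2J .
\]
Then $C$, $S$ and $S+J$ lie between $\kappa Q/2$ and $2\kappa Q$. Moreover,
$|F^\flat-F|\le2|F|{\bf 1}_{\{|F|>\kappa Q/16\}}$. Markov's inequality with a large exponent therefore
gives $R\simeq R^\circ$, $J\simeq J^\circ$ and $C\simeq C^\circ$.

\begin{proposition}\label{prop3}
We have $M\simeq N+A$ and $\hat V_n\simeq C$. Furthermore,
\[
D_vN\simeq S,\qquad D_vA\simeq J,\qquad D_vM\simeq S+J,
\]
and $D_vF\simeq0$ for each $F\in\{\hat V_n,C,R,J,S\}$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop2} and Lemma~\ref{lem2} give
\[
\int_0^1Z_tb_t\,dt\simeq\int_0^1(\cA b)_t\,dt,\qquad\int_0^1u_t^2\,dt\simeq C,\qquad
\int_0^1v_ta_t\,dt\simeq J .
\]
With Proposition~\ref{prop1}, the first two relations prove $M\simeq N+A$ and $\hat V_n\simeq C$.
Since $u=v+a$, the last two give $\int_0^1v_t^2dt\simeq S$ and $\int_0^1v_tu_tdt\simeq S+J$.

The process $v$ is negligible, by Proposition~\ref{prop2} with $g=2f$. Hence Lemma~\ref{lem2} yields
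the key estimate
\[
D_vY_r=\rho\int_0^1K(r-t)\,v_t\,dt\simeq0,\qquad\text{uniformly in }r .
\]
It follows that $D_vg_r=g'_rD_vY_r\simeq0$ for every $g\in\cG$. The variables $Q$, $R^\circ$,
$J^\circ$ and $C^\circ$ are linear combinations of time integrals of such processes, with bounded
coefficients. The chain rule thus proves the assertion for $C$, $R$, $J$ and $S$.

Next, by \eqref{mall},
\[
D_vZ_t=\sqrt n\int_0^t\omega(ns,nt)\big\{(\sigma_sv_s+D_vb_s)\,ds+D_v\sigma_s\,dB_s\big\}\simeq0,
\]
because the integrand is supported by an interval of length $(L+1)/n$. In the same way
$D_v\bar Z_t\simeq0$. Consequently $D_vu_t\simeq0$, $D_va_t\simeq0$ and $D_vv_t\simeq0$. Applying
\eqref{mall} once more, we get
\[
D_vN\simeq\int_0^1v_t^2\,dt,\qquad D_vA\simeq\int_0^1v_ta_t\,dt,\qquad
D_vM\simeq\int_0^1v_tu_t\,dt .
\]
Finally, consider the formula for $\hat V_n$ in Proposition~\ref{prop1}. The derivative $D_v$ of the
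first integral is $\cO(n^{-1/2})$. That of the second integral is $\cO(1)$, and it is multiplied by
$8/(3\sqrt n)$. So $D_v\hat V_n\simeq0$.
\end{proof}

Let $\tilde V=C\{1+\chi(\hat V_n/C-1)\}$ and $\tilde T=M/\sqrt{\tilde V}$. Proposition~\ref{prop3} and
Markov's inequality show that
\begin{equation}\label{Ttilde}
\P(\tilde T\ne T_n)=O(n^{-1}),\qquad\tilde T\simeq\frac{N+A}{\sqrt C},\qquad
D_v\tilde T\simeq\frac{S+J}{\sqrt C} .
\end{equation}

\section{Proof of Theorem~\ref{th1}}\label{sec5}

We first approximate $\tilde T$ in total variation by a Gaussian mixture. We then express this
mixture through finitely many Hermite moments, and finally compute these moments.

\subsection{Approximation by a Gaussian mixture}

The derivative $D_vA\simeq J$ is only $\cO(\eps^2)$, which is not small enough for our purpose. We
compensate for it with a multiple of $N$. Put
\[
\alpha=\frac{S+J}{\sqrt{SC}},\qquad\beta=\frac{A-JN/S}{\sqrt C},\qquad G=\frac{\tilde T-\beta}\alpha .
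\]
Then $1/4\le\alpha\le4$, $\alpha=1+\cO(\eps^2)$ and $\beta=\cO(\eps)$. Since
$\alpha N/\sqrt S+\beta=(N+A)/\sqrt C$, Proposition~\ref{prop3} and \eqref{Ttilde} give
\begin{equation}\label{G}
D_v\alpha\simeq0,\qquad D_v\beta\simeq0,\qquad G\simeq N/\sqrt S,\qquad D_vG\simeq\sqrt S .
\end{equation}
Let $\zeta$ be a standard normal variable independent of $\cF_1$.

\begin{lemma}\label{lem3}
Uniformly over the smooth functions $F$ that satisfy $|F(x)|\le1+|x|^q$ and have a derivative of
polynomial growth,
\[
\E F(\tilde T)=\E F(\alpha\zeta+\beta)+O(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
For a function $k$ of polynomial growth, let
\[
\cS k(z)=e^{z^2/2}\int_{-\infty}^z\{k(x)-\E k(\zeta)\}e^{-x^2/2}dx .
\]
The integral equals minus the integral over $(z,\infty)$. Using whichever half-line does not contain
the origin, we see that $|k(x)|\le1+|x|^r$ implies $|\cS k(z)|\le c_r(1+|z|^r)$.

Regard $\alpha\in[1/4,4]$ and $\beta\in\R$ for the moment as parameters. Put
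$k(x)=F(\alpha x+\beta)$ and $\psi(z,\alpha,\beta)=\cS k(z)$. Differentiating and integrating by
parts, we obtain
\[
\partial_z\psi-z\psi=k(z)-\E k(\zeta),\qquad
\alpha\,\partial_\beta\psi=k(z)+\cS[xk](z),\qquad
\alpha\,\partial_\alpha\psi=zk(z)+\cS[(x^2-1)k](z).
\]
Thus $\psi$ and its first partial derivatives are bounded by $c(1+|z|+|\beta|)^{q+2}(1+|\beta|)^q$,
where $c$ does not depend on $F$.

Now evaluate these functions at the random point $(G,\alpha,\beta)$. By \eqref{mall} and \eqref{G},
\[
\E[G\psi]=\E\big[N\psi/\sqrt S\big]+O(n^{-1/2})=\E\big[D_v(\psi/\sqrt S)\big]+O(n^{-1/2})
=\E[\partial_z\psi]+O(n^{-1/2}).
\]
Since $\alpha G+\beta=\tilde T$, we have
$\E[\partial_z\psi-G\psi]=\E F(\tilde T)-\E F(\alpha\zeta+\beta)$, and the lemma follows.
\end{proof}

The total variation norm is the supremum over smooth, compactly supported test functions bounded by
one. Lemma~\ref{lem3} and \eqref{Ttilde} therefore give
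\begin{equation}\label{mix}
\|\cL(T_n)-\cL(\alpha\zeta+\beta)\|=O(n^{-1/2}).
\end{equation}

\subsection{Expansion of the mixture}

Fix $\alpha\in[1/4,4]$ and $\beta\in\R$, and put $\vartheta=1-\alpha^2$. For $s\in[0,1]$, let
$\phi_s$ be the normal density with mean $s\beta$ and variance $1-s^2\vartheta\in[1/16,16]$. Its
Fourier transform at $\xi$ is $e^{-\xi^2/2}e^{sz\beta-s^2z^2\vartheta/2}$, with $z={\rm i}\xi$.
Differentiating $k$ times in $s$ multiplies this transform by
$z^k\h_k(\beta-sz\vartheta,\vartheta)$.

It follows that $\partial_s^k\phi_s|_{s=0}=\h_k(\beta,\vartheta)\,\h_k\phi$. It also follows that
$\partial_s^q\phi_s$ is a linear combination of spatial derivatives of $\phi_s$, with coefficients
bounded by $c(|\beta|+|\vartheta|^{1/2})^q$. Taylor's formula gives
\[
\Big\|\phi_1-\sum_{k<q}\frac{\h_k(\beta,\vartheta)}{k!}\,\h_k\phi\Big\|
\le c\,(|\beta|+|\vartheta|^{1/2})^q .
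\]
The generating function shows that $\h_k(\beta,\vartheta)=\int\h_k\phi_1$.

We now substitute the random values of $\alpha$ and $\beta$ and take expectations. The right-hand
side becomes $O(\eps^q)=O(n^{-1/2})$. By \eqref{mix}, and by Lemma~\ref{lem3} applied to multiples of
the $\h_k$,
\begin{equation}\label{GC}
\Big\|\cL(T_n)-\sum_{k<q}\frac{\E\h_k(\tilde T)}{k!}\,\h_k\phi\Big\|=O(n^{-1/2}).
\end{equation}

\subsection{Computation of the Hermite moments}

For $s\in[0,1]$, put
\[
\Psi(s)=\E\big[\h_k(A+sN,\;R+2sJ+s^2S)\,C^{-k/2}\big].
\]
Since $R+2J+S=C$, we have $\Psi(1)=\E\h_k((A+N)/\sqrt C)=\E\h_k(\tilde T)+O(n^{-1/2})$. The identity
$\partial_y\h_k=-\frac12\partial_x^2\h_k$ gives
\[
\Psi'(s)=\E\big[\{N\,\partial_x\h_k-(J+sS)\,\partial_x^2\h_k\}\,C^{-k/2}\big].
\]
Apply \eqref{mall} to the term containing the factor $N$. By Proposition~\ref{prop3},
$D_v(A+sN)\simeq J+sS$, while the derivatives of $C$ and of the second argument of $\h_k$ are
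$\cO(n^{-1/2})$. The two terms cancel, and $\Psi'(s)=O(n^{-1/2})$ uniformly in $s$. Therefore
\begin{equation}\label{herm}
\E\h_k(\tilde T)=\E\big[\h_k(A,R)\,C^{-k/2}\big]+O(n^{-1/2}).
\end{equation}

Write $C=\kappa Q(1+x)$, where $|x|\le1/8$ and $x=\cO(\eps^2)$. In \eqref{herm}, replace
$(1+x)^{-k/2}$ by its Taylor polynomial of degree $q$. Then replace $R$ and $C$ by $R^\circ$ and
$C^\circ$, and discard the powers $\eps^j$ with $j\ge q$. Each operation produces an error
$O(n^{-1/2})$, so that
\[
\E\h_k(\tilde T)=\sum_{j<q}\lambda_{j,k}\eps^j+O(n^{-1/2}).
\]
Inserting this in \eqref{GC} proves Theorem~\ref{th1}. \qed

\section{Choice of the weights}\label{sec6}

\subsection{Proof of Theorem~\ref{th2}}

By \eqref{Aexp}, $A=\cO(\delta_n)$ and $|R|\le R^\circ=\cO(\delta_n^2)$. The sequence $\delta_n$ is
bounded, so for $k\ge1$ the right-hand side of \eqref{herm} is $O(\delta_n+n^{-1/2})$. Assertion (i)
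then follows from \eqref{GC}.

Condition \eqref{cond} consists of $d=\lfloor q/2\rfloor$ equations. Given an integer $\ell$, take
$L=d\ell$ and look for weights of the form
\[
w_h=\sum_{l=1}^dx_l{\bf 1}_{\{h\le l\ell\}},\qquad h\ge1 .
\]
The sums in \eqref{mellin} telescope. With $\gamma_j=(2j+1)H+3/2$, the equations become
\begin{equation}\label{syst}
\sum_{l=1}^d\frac{(l\ell+1)^{\gamma_j}-(l\ell)^{\gamma_j}-1}{\gamma_j\ell^{\gamma_j-1}}\,x_l
=-\frac1{\gamma_j\ell^{\gamma_j-1}},\qquad 0\le j<d .
\end{equation}
As $\ell\to\infty$, the matrix of this system tends to $(l^{\gamma_j-1})_{j,l}$. This generalized
Vandermonde matrix is invertible, since a non-zero combination of $d$ distinct powers has at most
$d-1$ positive zeros. For large $\ell$, the system \eqref{syst} thus has a unique solution, and
$x_l=O(\ell^{-H-1/2})$. Hence $\sum_{h\ge1}w_h^2=O(\ell^{-2H})$, which proves (ii). \qed

\medskip
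When $H$ is unknown, it may be replaced by an estimate computed from an independent sample.

\begin{corollary}
Let $H_0\in(0,1/2)$ and $\delta>0$. There is a continuous family of weights $w^\eta$,
$\eta\in[H_0,1/2]$, with $\kappa\le2+\delta$ and with the following property. Suppose that
$H\in[H_0,1/2)$, and that $\hat H$ takes values in $[H_0,1/2]$ and is independent of $\cF_1$. Then
the statistic $T_n$ computed with the weights $w^{\hat H}$ satisfies
\[
\|\cL(T_n)-\phi\|\le c\,\big(n^{-1/2}+n^{-H}\,\E|\hat H-H|\big).
\]
\end{corollary}

\begin{proof}
Take the value of $d$ that corresponds to $H_0$, and solve \eqref{syst} with $\eta$ in place of $H$.
The matrices converge uniformly in $\eta\in[H_0,1/2]$. So a single large $\ell$ gives a continuous
family with $\kappa\le2+\delta$. The associated functions $m$ are uniformly Lipschitz on bounded
intervals and vanish at $(2j+1)\eta$ for $j<d$. Thus $\delta_n\le c\,n^{-H}|\eta-H|$. It remains to
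apply Theorem~\ref{th2}(i) conditionally on $\hat H$.
\end{proof}

Since $H+1/(4H+2)\ge1/2$, the rate $n^{-1/2}$ is preserved if $\E|\hat H-H|=O(n^{-1/(4H+2)})$. This
is the minimax rate for $H$ identified by Chong \textit{et al.}\ \cite{CHLRS}.

\subsection{The rough Bergomi model}

Let $\xi$ be a positive Lipschitz function on $[0,1]$, let $\nu,\mu\in\R$, and take
\[
f(t,y)=\sqrt{\xi(t)}\,\exp\Big(\nu y-\frac{\nu^2t^{2H}}{2H}\Big),\qquad b=-\mu f^2 .
\]
In this model, none of the equations \eqref{cond} can be omitted.

\begin{proposition}
Assume that $\mu=0$ and $\rho\nu\ne0$. Then $\|\cL(T_n)-\phi\|=O(n^{-1/2})$ if and only if
\eqref{cond} holds. If $j$ is the smallest index for which \eqref{cond} fails, then
$n^{(2j+1)H}\|\cL(T_n)-\phi\|$ converges to $\sqrt{2/\pi}\,|\lambda|>0$, where
\[
\lambda=-\frac{4\rho^2\nu^{2j+2}}{\sqrt\kappa}\,m\big((2j+1)H\big)\frac{(-c_H/2)^j}{j!}\,
\E\Big[Q^{-3/2}\int_0^1\!\!\int_0^1\sigma_s^2K(t-s)\sigma_t^4\,ds\,dt\Big].
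\]
\end{proposition}

\begin{proof}
Sufficiency is Theorem~\ref{th2}. Suppose that \eqref{cond} first fails at $j$. Since $f'=\nu f$, the
term of lowest order in $A$ is
\[
2\rho\,\eps^{2j+1}\nu^{2j+1}\,m\big((2j+1)H\big)\frac{(-c_H/2)^j}{j!}\int_0^1\sigma_s^2\,dB_s,
\]
and $\h_k(A,R^\circ)$ is divisible by $\eps^{k(2j+1)}$. Hence $P_i=0$ for $i\le2j$, and
$P_{2j+1}(x)=\lambda_{2j+1,1}\,x$. The duality formula and
\[
D_sQ^{-1/2}=-2\rho\nu Q^{-3/2}\int_0^1K(t-s)\sigma_t^4\,dt
\]
show that $\lambda_{2j+1,1}=\lambda$. The result follows from Theorem~\ref{th1}.
\end{proof}

\begin{remark}
The odd polynomials do not contribute to the coverage of symmetric intervals. For $H<1/4$ and $z>0$,
Theorem~\ref{th1} gives
\[
\P(|T_n|\le z)=\int_{-z}^z\phi(x)\,dx-\lambda_{2,2}\,z\phi(z)\,n^{-2H}+O(n^{-4H}+n^{-1/2}).
\]
In the present model, \eqref{l12} yields
\[
\lim_{\nu\to0}\frac{\lambda_{2,2}}{\nu^2}=\frac{16\rho^2\mu^2m(H)^2}\kappa\,
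\frac{(\int_0^1\xi^{3/2})^2}{\int_0^1\xi^2} .
\]
Consider realized variance, for which $m(H)>0$, and the logarithm of a driftless price, for which
$\mu=1/2$. If $\rho\ne0$ and $\nu\ne0$ is small enough, the two-sided coverage error is of exact
order $n^{-2H}$. Weights satisfying \eqref{cond} reduce it to $O(n^{-1/2})$.
\end{remark}

\section{Proofs of the averaging results}\label{sec7}

\begin{proof}[Proof of Lemma~\ref{lem1}]
We have $s_k\ge s_k-r\ge\tau/2$, so $t^{2H}-s_k^{2H}\le c/(n\tau)$. We may therefore replace each
$g_k(s_k,\cdot)$ by $g_k(t,\cdot)$.

For $s\ge r$, write $Y_s=Y^r_s+G_s$, where $Y_s^r=\int_0^rK(s-x)\,dW_x$ and $G$ is independent of
$\cF_r$. For $s,s'\in[t-(L+1)/n,t]$, the mean value theorem gives
\begin{equation}\label{tail}
\int_{-\infty}^r\{K(s-x)-K(s'-x)\}^2dx\le\frac c{n^2}\int_{\tau/2}^\infty x^{2H-3}dx
\le\frac c{(n\tau)^2} .
\end{equation}
Thus $Y_{s_k}^r-Y_t^r=\cO(1/(n\tau))$, and we may replace each $Y^r_{s_k}$ by $Y_t^r$.

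Let $\Gamma$ be the covariance matrix of $(G_{s_1},\dots,G_{s_d})$ and $\Gamma^0$ that of
$(G_t,\dots,G_t)$. The variance of $G_s$ is $(s-r)^{2H}/(2H)$. The variance of $G_s-G_{s'}$ is
$c_H|s-s'|^{2H}$ minus the left-hand side of \eqref{tail}. By polarization,
\begin{equation}\label{cov}
\Gamma_{kl}-\Gamma^0_{kl}=-\frac{c_H}2|s_k-s_l|^{2H}+O\Big(\frac1{n\tau}\Big)
\qquad\text{and}\qquad\Gamma_{kl}-\Gamma_{kl}^0=O(\eps^2).
\end{equation}

For $x\in[0,1]$, let $e(x)$ be the integral of $\prod_kg_k(t,Y_t^r+y_k)$ with respect to the centered
Gaussian law of $(y_k)$ with covariance $\Gamma^0+x(\Gamma-\Gamma^0)$. By the Gaussian interpolation
formula, each differentiation in $x$ applies the operator
$\frac12\sum_{k,l}(\Gamma_{kl}-\Gamma^0_{kl})\partial_{y_k}\partial_{y_l}$ to the integrand. The
second relation in \eqref{cov} thus gives $e^{(j)}(x)=\cO(\eps^{2j})$, whence
\[
e(1)=\sum_{j:\,2j<q}\frac{e^{(j)}(0)}{j!}+\cO(n^{-1/2}).
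\]
By the first relation in \eqref{cov} and the identity $|s_k-s_l|^{2H}=\eps^2|ns_k-ns_l|^{2H}$, the
sum equals $\E[\,[g_1,\dots,g_d]_{ns_1,\dots,ns_d}(t,Y_t)\,|\,\cF_r]+\cO(1/(n\tau))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
Put $\xi_i=n\int_{I_i}\Xi_t\,dt$. We first show that, for $p\ge2$ and real $x_1,\dots,x_n$,
\begin{equation}\label{mixing}
\Big\|\sum_ix_i\xi_i\Big\|_{L^p}\le c_p|x|,\qquad|x|^2=\sum_ix_i^2 .
\end{equation}
Let $\E_k=\E[\,\cdot\,|\cF_{k/n}]$ for $k\ge0$, and $\E_k=0$ for $k<0$. Then
\[
\xi_i=(\E_i-\E_{i-1})\xi_i+\sum_{l\ge0:\,2^l\le n}\eta_{i,l},\qquad
\eta_{i,l}=(\E_{i-2^l}-\E_{i-2^{l+1}})\xi_i .
\]
The first terms are martingale differences, and contribute at most $c_p|x|$ by Burkholder's
inequality.

By \eqref{negl}, $\eta_{i,l}=\cO(2^{-l}+n^{-1/2})$. When $i$ runs through a residue class modulo
$2^{l+1}$, the partial sums of $x_i\eta_{i,l}$ form a martingale, whose first term need not be
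centered. We apply Burkholder's inequality within each class and the Cauchy--Schwarz inequality
across the classes. This gives
\[
\Big\|\sum_ix_i\eta_{i,l}\Big\|_{L^p}\le c_p\,2^{l/2}(2^{-l}+n^{-1/2})\,|x| .
\]
Summing over the $l$ with $2^l\le n$ proves \eqref{mixing}.

Now let $k$ be a deterministic function in $L^2[0,1]$, and let $\bar k$ be its average over each
cell. Applying \eqref{mixing} with $x_i=\int_{I_i}k$, we get
\[
\int_0^1k(t)\,\Xi_t\,dt=\cO\big(n^{-1/2}\|k\|_{L^2}+\|k-\bar k\|_{L^1}\big).
\]
The choice $k=1$ gives the first assertion. For $k=K(r-\cdot)$ we have $\|k\|_{L^2}^2\le1/(2H)$, and
the monotonicity of $K$ on $(0,\infty)$ gives
\[
\|k-\bar k\|_{L^1}\le2\int_0^{2/n}K(x)\,dx+\frac{K(1/n)}n=O(n^{-1/2-H}).
\]
This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
Both processes are $\cO(1)$, so it suffices to check \eqref{negl} for $i-k\ge2L+3$. Let $t\in I_i$,
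and write $\omega_s=\omega(ns,nt)$ and $\E_k=\E[\,\cdot\,|\cF_{k/n}]$. Then $t-k/n\ge2(L+1)/n$, and
$\omega_s$ vanishes outside $[t-(L+1)/n,t]$. In this proof, an \emph{admissible error} is one of size
$\cO((i-k)^{-1}+n^{-1/2})$.

We may replace $Z_t$ by $Z_t^\circ=\sqrt n\int_0^t\omega_sf_s\,dB_s$, since $Z_t\simeq Z_t^\circ$. The
duality between $D$ and the It\^o integral, used conditionally on $\cF_{k/n}$, gives
\begin{equation}\label{Z1}
\E_k[Z_t^\circ g_t]=\rho\sqrt n\int\omega_sK(t-s)\,\E_k[f_sg_t']\,ds .
\end{equation}
By It\^o's formula,
\[
(Z_t^\circ)^2=n\int_0^t\omega_s^2f_s^2\,ds+2n\int_0^t\omega_rf_r\int_0^r\omega_sf_s\,dB_s\,dB_r .
\]
Two applications of the duality then give
\begin{align}
\E_k[(Z_t^\circ)^2g_t]={}&n\int\omega_s^2\,\E_k[f_s^2g_t]\,ds
+2\rho^2n\iint_{s<r}\omega_s\omega_rK(t-r)\nonumber\\
&\quad\times\big\{K(r-s)\,\E_k[f_sf_r'g_t']+K(t-s)\,\E_k[f_sf_rg_t'']\big\}\,ds\,dr .\label{Z2}
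\end{align}

The deterministic measures in \eqref{Z1} and \eqref{Z2} have bounded total variation. We can
therefore apply Lemma~\ref{lem1} under the integrals, at the cost of an admissible error. Each
right-hand side becomes a finite sum of terms $\gamma(t)\,\E_k[\tilde g_t]$, where $\tilde g\in\cG$
and $\gamma$ is deterministic and bounded.

By Lemma~\ref{lem1} with $d=1$, the difference $\E_k[\tilde g_t]-\E_k[\tilde g_{i/n}]$ is an
admissible error for $t\in I_i$. When averaging over $t\in I_i$, we may thus replace each $\gamma(t)$
by its mean over $I_i$.

To compute these means, apply the map $s\mapsto ns-(i-1)$ to every time variable. It sends $I_i$ to
$(0,1]$, and $\omega$ is invariant under a common integer shift of its arguments. The prefactor
$\sqrt n$ in \eqref{Z1} becomes $\eps$. The prefactors $n$ in \eqref{Z2} become $1$ in the single
integral and $\eps^2$ in the double integral. After discarding the powers $\eps^j$ with $j\ge q$,
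which are admissible errors, we recover the definitions of $\cA g$ and $\cB g$. Hence the averages of
\eqref{Z1} and \eqref{Z2} over $I_i$ equal those of $\E_k[(\cA g)_t]$ and $\E_k[(\cB g)_t]$, up to
admissible errors. This is \eqref{negl}.
\end{proof}

\end{document}
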